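\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Op}{Op}

\title[Fractional Calder\'on problem with disjoint data]{Calder\'on problem for fractional Schr\"odinger operators with disjoint sources and observations}
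\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse problem for $(-\Delta_g)^\alpha+V$, $\alpha\in(0,\infty)\setminus\N$, on a closed Riemannian manifold, with sources in one open set and observations on another. The two sets are arbitrary and may be far apart. We prove that these data determine the manifold, the metric and a real potential as soon as the potential has one isolated critical point or one strict local extremum. On surfaces it is enough that the potential be nonconstant. No condition is placed on the geometry. Constant potentials are true exceptions, so the result for surfaces is optimal. The proof has two parts: (i) the data produce an operator which intertwines the Laplacians and the potentials separately, and (ii) the potential can then serve as a phase function which carries the measurements along geodesics. We also recover a complete manifold and a bounded potential from partial exterior data.
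\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $V\in C^\infty(M)$ be a possibly complex potential. Throughout the paper $\alpha\in(0,\infty)\setminus\N$, and $(-\Delta_g)^\alpha$ is defined by the spectral theorem. We fix two nonempty open subsets of $M$, the \emph{source set} $W$ and the \emph{observation set} $O$. The metric and the potential are known on $W\cup O$, and nothing is known about the rest of the manifold. The measurements are
\[
\cD^{W,O}_{M,g,V}=\bigl\{(f,u|_O):\ f\in C_0^\infty(W),\ u\in C^\infty(M),\ (-\Delta_g)^\alpha u+Vu=f\bigr\}.
\]
When the operator is invertible, this is the graph of the source-to-solution map from $W$ to $O$. We do not assume invertibility. Our subject is the following question.
\begin{itemize}
\item[\textbf{(IP)}] Does $\cD^{W,O}_{M,g,V}$ determine $(M,g,V)$, up to an isometry fixing $W\cup O$?
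\end{itemize}

For $W=O$ and $\alpha\in(0,1)$, Feizmohammadi, Krupchyk and Uhlmann \cite{FKU24} gave a positive answer when $V|_O=0$, the set $M\setminus O$ is nontrapping, and $O$ contains a point together with all its antipodal points. They recently removed these assumptions in \cite{FKU26}. Both papers need the sources and the observations to be in the same place. In the Euclidean problem with a known metric, on the other hand, the two sets can be chosen freely \cite{GSU}.

The same freedom cannot be expected for every potential when the metric is unknown. For $V=0$, (IP) is equivalent to the inverse problem for the wave equation with disjoint data, and Ylinen \cite{Y} has shown that uniqueness can fail there. We prove that \emph{almost any potential restores uniqueness}, on every manifold and for every pair of sets. Our standing assumption is as follows.
\begin{itemize}
\item[\textbf{(S)}] For $j=1,2$, $(M_j,g_j)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$ and $V_j\in C^\infty(M_j)$. The sets $W$ and $O$ are open and nonempty, and $W\cup O$ is an open subset of both manifolds, on which $g_1=g_2$ and $V_1=V_2$.
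\end{itemize}
We abbreviate $\cD_j=\cD^{W,O}_{M_j,g_j,V_j}$.

\begin{theorem}\label{t_main}
Assume \textup{(S)} and one of the following conditions:
\begin{itemize}
\item[(a)] the closures of $W$ and $O$ in $M_1$ intersect;
\item[(b)] $V_1,V_2$ are real, and $V_1$ has an isolated critical point or a strict local extremum;
\item[(c)] $V_1,V_2$ are real, $n=2$, and $V_1$ is not constant.
\end{itemize}
If $\cD_1=\cD_2$, then there is a diffeomorphism $\Phi:M_1\to M_2$, equal to the identity on $W\cup O$, such that $g_1=\Phi^*g_2$ and $V_1=V_2\circ\Phi$.
\end{theorem}

\begin{remark}
One nondegenerate critical point suffices for (b). Thus (b) holds on an open dense set of real potentials, which does not depend on $g$, $\alpha$, $W$ or $O$. It allows $V_1$ to vanish on $W\cup O$: an arbitrarily small bump with a strict maximum, anywhere in the unknown region, will do. The competitor $V_2$ is an arbitrary smooth real potential.
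\end{remark}

\begin{remark}
The papers \cite{FKU24,FKU26} use the set of Cauchy pairs $(u|_O,((-\Delta_g)^\alpha u)|_O)$ of smooth solutions in $M\setminus\overline O$. Given $V|_O$, this set determines $\cD^{O,O}_{M,g,V}$, since $\p O$ has empty interior. So the case $W=O$ of (a) contains the main theorem of \cite{FKU24}. It is the theorem of \cite{FKU26}, except that there $g|_O$ is also recovered, by a symbol computation.
\end{remark}

The conditions on the potential cannot simply be deleted.

\begin{theorem}\label{t_counter}
Let $m\ge2$, let $Z$ be a closed connected Riemannian manifold, possibly a point, and let $V\in C^\infty(Z;\R)$, viewed as a function on $\mathbb S^m\times Z$. There are metrics $g_1,g_2$ on $\mathbb S^m\times Z$ and open sets $W,O$ such that \textup{(S)} holds with $V_1=V_2=V$, and $\cD_1=\cD_2$, but the complement of $W\cup O$ with the metric $g_1$ is not isometric to the same set with the metric $g_2$.
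\end{theorem}

Hence, among real potentials on surfaces, the constants are exactly the exceptions. Condition (c) does not extend to $n\ge3$, where uniqueness can fail for a potential whose critical set is a finite union of two-dimensional spheres. We do not settle the intermediate case of critical circles in dimensions $n\ge3$. Nor do we recover complex potentials when $\overline W\cap\overline O=\emptyset$.

\subsection{Intertwining principle for nonlocal equations}

The first ingredient of the proof describes what the data contain, for any potential and any pair of sets.

\begin{theorem}\label{t_inter}
Assume \textup{(S)}. If $\cD_1=\cD_2$, then there is a closed injective operator $T:L^2(M_2)\to L^2(M_1)$, with dense domain and dense range, such that
\begin{itemize}
\item[(i)] $e^{t\Delta_{g_1}}T\subset Te^{t\Delta_{g_2}}$ for $t>0$, and $V_1T\subset TV_2$;
\item[(ii)] $Tu=u$ on $O$ for all $u$ in the domain of $T$, and $Tf=f$ for all $f\in C_0^\infty(W)$.
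\end{itemize}
For real potentials the converse holds as well.
\end{theorem}

The operator $T$ maps eigenfunctions to eigenfunctions with the same restriction to $O$, but it need not preserve their norms. This is the normalization problem met in \cite{FKU24}, where it is overcome by observability estimates. We use instead the second relation in (i), and we need no a priori bound on $T$. That relation lets us multiply by $e^{iF/h}$ for suitable functions $F$ built from $V$. Propagating the resulting waves shows that $T$ acts as a local isometry near each point from which the geodesic in the direction $\nabla F$ reaches $O$. The same holds for $(T^*)^{-1}$ and $W$. Near a strict minimum of $F$ all directions occur, so the two regions touch, and this forces $T$ to be unitary.

\subsection{Exterior data on complete manifolds}

Part of the argument needs no compactness, and it applies to the exterior measurements of \cite{GSU}. Let $(M,g)$ be complete, let $\Omega\subset M$ be open, and let $V\in L^\infty(\Omega)$ be extended by zero. Let $\widetilde H^\alpha(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in the domain of $(-\Delta_g)^{\alpha/2}$. We say that the Dirichlet problem is \emph{well posed} if the form
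\[
\mathfrak a(u,w)=\bigl((-\Delta_g)^{\alpha/2}u,(-\Delta_g)^{\alpha/2}w\bigr)_{L^2}+(Vu,w)_{L^2}
\]
defines an isomorphism of $\widetilde H^\alpha(\Omega)$ onto its antidual. For relatively compact $\Omega$ this means that $0$ is not a Dirichlet eigenvalue. If $W,O$ are open sets disjoint from $\Omega$ and $f\in C_0^\infty(W)$, let $u^f\in f+\widetilde H^\alpha(\Omega)$ solve the homogeneous equation in $\Omega$, and put $\Lambda f=((-\Delta_g)^\alpha u^f)|_O$.

\begin{theorem}\label{t_ext}
For $j=1,2$, let $(M_j,g_j)$ be smooth, complete and connected, of dimension $n\ge2$. Let $\Omega_j\subset M_j$ be open and $V_j\in L^\infty(\Omega_j)$, and suppose that the Dirichlet problems are well posed. Let $U$ be a connected open subset of both manifolds, disjoint from $\Omega_1$ and $\Omega_2$, on which $g_1=g_2$. Let $W,O\subset U$ be open and nonempty. If $\Lambda_1f=\Lambda_2f$ for all $f\in C_0^\infty(W)$, then there is an isometry $\Phi:M_1\to M_2$, equal to the identity on $U$, such that $\Omega_1=\Phi^{-1}(\Omega_2)$ up to a null set and $V_1=V_2\circ\Phi$ almost everywhere.
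\end{theorem}

\subsection{Previous literature}

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU}, whose Runge approximation argument we use at the end of Section~\ref{sec_ext}. For $V=0$, closed manifolds were recovered in \cite{F,FGKU}, and metrics on $\R^n$ were recovered from exterior data in \cite{FGKRSU}. Theorem~\ref{t_ext} extends the last result to unknown potentials and to all complete manifolds. A Euclidean result with a potential is announced in \cite{FKU26} as forthcoming.

The closest work is \cite{FKU26}. Our Section~\ref{sec_comp} is a version of its heat comparison principle, which rests on the moment argument of \cite{FGKU}. The idea of applying this principle a second time, after transposing the product of the solution operator and a resolvent of the Laplacian, is also found in \cite{FKU26}. The intertwining of the potentials, and its use in Section~\ref{sec_coin}, appear to be new.

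For the wave equation, Lassas and Oksanen treated disjoint sets whose closures meet \cite{LO10}. Lemma~\ref{l_touch} follows their idea of comparing Taylor series of eigenfunctions at the common point. For sets at a positive distance, uniqueness is known under lower bounds on the eigenfunctions in one of the sets \cite{LO14,LNOY}. Ylinen \cite{Y} showed that a bound $ce^{-C\lambda^\theta}$ with $\theta<1/2$ suffices, and he constructed nonisometric closed manifolds with equal wave data in every dimension $n\ge 2$. The failure of uniqueness for constant potentials is thus due to him, in a stronger form than ours. We include the elementary example of Theorem~\ref{t_counter} because it also carries nonconstant potentials and keeps the paper self-contained. For the local Calder\'on problem on disjoint sets, counterexamples based on separation of variables are given in \cite{DKN}.

\subsection{Organization of the paper}

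Section~\ref{sec_pre} sets up the notation, and Section~\ref{sec_comp} proves the comparison principle. Theorem~\ref{t_inter} is proved in Section~\ref{sec_red}. Section~\ref{sec_coin} studies the region where $T$ is geometric, and Section~\ref{sec_proof} completes the proof of Theorem~\ref{t_main}. Theorem~\ref{t_ext} is proved in Section~\ref{sec_ext}, and Theorem~\ref{t_counter} in Appendix~\ref{app}.

\section{Preliminaries}\label{sec_pre}

In this section and the next, $(M_1,g_1)$ and $(M_2,g_2)$ are complete and connected, of dimension $n\ge2$. From now on $M$ denotes their disjoint union. A function on $M$ is a pair $u=(u_1,u_2)$. We put
\[
\cH=L^2(M),\qquad A=A_1\oplus A_2,\qquad
\langle u,v\rangle=(u_1,v_1)_{L^2(M_1)}-(u_2,v_2)_{L^2(M_2)},
\]
where $A_j$ is the self-adjoint realization of $-\Delta_{g_j}$. Note that the form $\langle\cdot,\cdot\rangle$ is indefinite. For $u_j\in L^2(M_j)$, the distribution $A_j^\alpha u_j$ is defined by duality.

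A \emph{common set} is a nonempty open subset $O$ of both manifolds on which $g_1=g_2$. We write $\Delta$ for the Laplacian there, and $\hat h=(h,h)$ for $h\in C_0^\infty(O)$. Given $u\in\cH$, consider the complex measure
\[
\mu_{u,h}(E)=\langle 1_E(A)u,\hat h\rangle,\qquad E\subset[0,\infty)\ \text{Borel}.
\]
Its total variation has finite moments of all orders, because $\hat h$ lies in the domain of every power of $A$. Define
\begin{align*}
\cG_O&=\{u\in\cH:\ \mu_{u,h}=0\text{ for all }h\in C_0^\infty(O)\},\\
\cE_O&=\overline{\operatorname{span}}\,\{\varphi(A)\hat h:\ h\in C_0^\infty(O),\ \varphi\text{ bounded and Borel}\}.
\end{align*}
Thus $u\in\cG_O$ means that $\varphi(A_1)u_1=\varphi(A_2)u_2$ on $O$ for all such $\varphi$. By the uniqueness theorems for the Laplace and Stieltjes transforms, it is enough to check this for one of the families $e^{-t\lambda}$, $e^{-t\sqrt\lambda}$, $(\lambda+t)^{-1}$, $t>0$. The spaces $\cG_O$ and $\cE_O$ are closed and reduce $A$, and each is the annihilator of the other with respect to $\langle\cdot,\cdot\rangle$. For two common sets $W,O$ it follows that
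\begin{equation}\label{e_dual}
\cE_W\subset\cG_O\quad\Longleftrightarrow\quad\cE_O\subset\cG_W,
\end{equation}
and both inclusions say that the heat kernels of $M_1$ and $M_2$ agree on $O\times W$.

\begin{lemma}\label{l_basic}
Let $O$ be a common set.
\begin{itemize}
\item[(i)] For $j=1,2$, the map $u\mapsto u_j$ is injective on $\cG_O$, and it takes $\cE_O$ to a dense subspace of $L^2(M_j)$.
\item[(ii)] If $U\supset O$ is a connected common set, then $\cG_U=\cG_O$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $e^{-t\sqrt{A_j}}u_j$ is harmonic on $(0,\infty)\times M_j$. Elliptic unique continuation, applied to one of these functions or to their difference on $(0,\infty)\times U$, gives the injectivity and (ii). If $v_1$ is orthogonal to the first components of $\cE_O$, then $(v_1,0)\in\cG_O$, so $v_1=0$. The same applies to $j=2$.
\end{proof}

We use the following consequence of the boundary control method \cite{BK}. It is proved for wave data in \cite[Theorem 2]{HLOS}. For the form stated here see \cite[Theorem 3.5 and Remark 3.6]{FGKRSU}, and also \cite{SS}.

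\begin{theorem}\label{t_BC}
Let $\mathbb B$ be a small geodesic ball which is a common set. If the heat kernels of $M_1$ and $M_2$ agree on $\mathbb B\times\mathbb B$ for all positive times, then there is an isometry $\Phi:M_1\to M_2$ equal to the identity on $\mathbb B$.
\end{theorem}

In this situation
\begin{equation}\label{e_graph}
\cG_{\mathbb B}=\{(u\circ\Phi,u):\ u\in L^2(M_2)\}.
\end{equation}
Indeed, the right side is contained in the left, and equality follows from Lemma~\ref{l_basic}(i).

\section{Comparison principle for nonlocal equations}\label{sec_comp}

\begin{proposition}\label{p_comp}
Let $O$ be a common set and $z>0$. Suppose that $u\in\cH$ satisfies
\[
u_1=u_2\quad\text{and}\quad(-\Delta+z)(A_1^\alpha u_1-A_2^\alpha u_2)=0\qquad\text{on }O.
\]
Then $u\in\cG_O$, and $A_1^\alpha u_1=A_2^\alpha u_2$ on $O$.
\end{proposition}

\begin{proof}
Fix $h\in C_0^\infty(O)$, and put $k=(-\Delta+z)h$ and $\nu=\mu_{u,k}=(\lambda+z)\mu_{u,h}$. Testing the two hypotheses against $(-\Delta)^mk$ and $(-\Delta)^mh$ respectively, we get
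\begin{equation}\label{e_mom}
\int\lambda^m\,d\nu=\int\lambda^{m+\alpha}\,d\nu=0,\qquad m=0,1,2,\dots.
\end{equation}
By finite speed of propagation there is $\delta>0$ such that, for $|s|<\delta$, the two components of $\cos(s\sqrt A)\hat k$ are compactly supported in $O$ and equal. Hence $\int\cos(s\sqrt\lambda)\,d\nu=0$ for $|s|<\delta$. The identity $e^{-t\lambda}=(4\pi t)^{-1/2}\int_\R e^{-s^2/4t}\cos(s\sqrt\lambda)\,ds$ then shows that
\[
\Theta(t):=\int e^{-t\lambda}\,d\nu\quad\text{satisfies}\quad|\Theta(t)|\le Ce^{-\delta^2/8t},\qquad t>0.
\]
For noninteger $\beta>0$ and $\lambda\ge0$ we have
\[
\int_0^\infty\Bigl(e^{-t\lambda}-\sum_{0\le i<\beta}\frac{(-t\lambda)^i}{i!}\Bigr)\frac{dt}{t^{1+\beta}}=\Gamma(-\beta)\lambda^\beta,
\]
and the integral of the absolute value is a constant multiple of $\lambda^\beta$. Take $\beta=m+\alpha$ and integrate against $\nu$. By Fubini's theorem and \eqref{e_mom},
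\[
\int_0^\infty\Theta(t)\,t^{-1-\alpha-m}\,dt=0,\qquad m=0,1,2,\dots.
\]
In other words, all moments of the function $s^{\alpha-1}\Theta(1/s)$ on $(0,\infty)$ vanish. This function is $O(s^{\alpha-1}e^{-\delta^2s/8})$, so its Fourier transform is holomorphic in a strip and flat at the origin. Thus $\Theta=0$, so $\nu=0$, and so $\mu_{u,h}=0$. In particular $\int\lambda^\alpha\,d\mu_{u,h}=0$. As $h$ is arbitrary, both claims follow.
\end{proof}

Applying this to two copies of one manifold and to the pair $(u,0)$, and using Lemma~\ref{l_basic}(i), we recover the familiar unique continuation property.

\begin{corollary}\label{c_ucp}
If $u\in L^2(M_j)$ and $A_j^\alpha u$ both vanish on a nonempty open set, then $u=0$.
\end{corollary}

\section{General reduction to an intertwining operator}\label{sec_red}

In Sections~\ref{sec_red}--\ref{sec_proof} we assume (S) and write $V=(V_1,V_2)$. The operators $P_j=A_j^\alpha+V_j:H^{2\alpha}(M_j)\to L^2(M_j)$ are Fredholm of index zero, with adjoints $P_j^*=A_j^\alpha+\overline{V_j}$. Solutions with smooth right-hand sides are smooth. We put $P=P_1\oplus P_2$.

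\begin{proposition}\label{p_red}
If $\cD_1=\cD_2$, then
\[
\cG_O=\cE_W,\qquad\cG_W=\cE_O,\qquad V\cG_O\subset\cG_O,\qquad\overline V\cG_W\subset\cG_W.
\]
Moreover, each eigenfunction of $A_j$ is the $j$th component of exactly one eigenvector of $A$ in $\cG_O$, and of exactly one in $\cG_W$.
\end{proposition}

Suppose that $\cD_1=\cD_2$. Call $u$ a \emph{matched solution} with source $f\in C_0^\infty(W)$ if $Pu=\hat f$ and $u_1=u_2$ on $O$. Every solution of $P_ju_j=f$, on either manifold, is a component of a matched solution. The components of $A^\alpha u=\hat f-Vu$ agree on $O$, so Proposition~\ref{p_comp} shows that
\begin{equation}\label{e_matched}
\text{every matched solution belongs to }\cG_O.
\end{equation}
Taking $f=0$ and using Lemma~\ref{l_basic}(i), we see that $\ker P_1$ and $\ker P_2$ have the same dimension $d$. We next transpose \eqref{e_matched}.

\begin{lemma}\label{l_dual}
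Let $v\in\cE_O$ with $v_1\perp\ker P_1$. Then $P_2^*w_2=v_2$ is solvable. For each solution $w_2$ there is a solution of $P_1^*w_1=v_1$ with $w_1=w_2$ on $W$. For such a pair,
\begin{equation}\label{e_w}
A_1^\alpha w_1-A_2^\alpha w_2=v_1-v_2\qquad\text{on }W.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e_matched}, $\langle u,v\rangle=0$ for all matched solutions. Those with zero source give $v_2\perp\ker P_2$, so both adjoint equations are solvable. Let $w_1,w_2$ be any solutions. If $f\in C_0^\infty(W)$ is orthogonal to $\ker P_1^*$, it is the source of a matched solution $u$, and
\[
(f,w_1-w_2)_{L^2(W)}=\langle Pu,w\rangle=\langle u,v\rangle=0.
\]
Since $\ker P_1^*$ is finite dimensional, $w_1-w_2$ agrees on $W$ with one of its elements. We subtract this element from $w_1$. Then \eqref{e_w} holds because $V_1=V_2$ on $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_red}]
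\emph{Step 1: the heat kernels agree on $O\times W$.}
Let $h\in C_0^\infty(O)$ and $z>0$. By Corollary~\ref{c_ucp}, no nonzero element of $\ker P_1$ vanishes on $O$. We can therefore choose $\theta\in C_0^\infty(O)$ so that the first component of
\[
v=(A+z)^{-1}\hat h-\hat\theta\in\cE_O
\]
is orthogonal to $\ker P_1$. Let $w$ be given by Lemma~\ref{l_dual}. On $W$ we have $(-\Delta+z)(v_1-v_2)=0$. By \eqref{e_w}, Proposition~\ref{p_comp} applies to $w$ on the set $W$, and it shows that both sides of \eqref{e_w} vanish. Thus $(A_1+z)^{-1}h=(A_2+z)^{-1}h$ on $W$ for all $z>0$. This means that $\hat h\in\cG_W$. Hence $\cE_O\subset\cG_W$, and $\cE_W\subset\cG_O$ by \eqref{e_dual}.

\emph{Step 2: the inclusions are equalities.}
Let $\pi_\lambda$ be the projection onto an eigenspace of $A$. Then $\pi_\lambda\cE_W\subset\pi_\lambda\cG_O$. By Lemma~\ref{l_basic}(i), the map $u\mapsto u_j$ into the finite-dimensional space $\ker(A_j-\lambda)$ is surjective on $\pi_\lambda\cE_W$ and injective on $\pi_\lambda\cG_O$. So these two spaces coincide, and the map is bijective. Summing over $\lambda$ gives $\cE_W=\cG_O$. The same argument applies to $\cE_O\subset\cG_W$.

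\emph{Step 3: invariance under the potential.}
Let $Q_W$ be the orthogonal projection of $\cH$ onto $\cG_W$, and put
\[
X=\cG_W\cap H^{2\alpha}(M),\qquad X_0=\{w\in X:\ \overline Vw\in\cG_W\},\qquad B=Q_WP^*:X\to\cG_W.
\]
The operator $B=(A^\alpha+1)+Q_W(\overline V-1)$ is a compact perturbation of an isomorphism, so its index is zero.

Let $v\in\cG_W=\cE_O$ with $v_1\perp\ker P_1$, and let $w$ be as in Lemma~\ref{l_dual}. The right side of \eqref{e_w} vanishes, so $w\in X$ by Proposition~\ref{p_comp}. Then $\overline Vw=v-A^\alpha w\in\cG_W$. Thus $w\in X_0$ and $Bw=v$. It follows that $BX_0$ has codimension at most $d$ in $\cG_W$. Taking $v=0$ and letting $w_2$ range over $\ker P_2^*$, we also get $\dim(\ker B\cap X_0)\ge d$. Therefore
\begin{align*}
\dim(X/X_0)&=\dim\bigl(\ker B/(\ker B\cap X_0)\bigr)+\dim(BX/BX_0)\\
&\le(\dim\ker B-d)+(d-\codim BX)=0.
\end{align*}
So $X_0=X$, and $\overline V\cG_W\subset\cG_W$ by density. Since $\cG_O=\cE_W$ is the annihilator of $\cG_W$, we conclude that $V\cG_O\subset\cG_O$.
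\end{proof}

For real potentials there is a converse.

\begin{lemma}\label{l_conv}
Let $V$ be real, and let $\cG\subset\cH$ be a closed subspace which reduces $A$ and is invariant under $V$. Suppose that $\hat f\in\cG$ for all $f\in C_0^\infty(W)$, and that $u_1=u_2$ on $O$ for all $u\in\cG$. Then $\cD_1=\cD_2$.
\end{lemma}

\begin{proof}
We have $\cE_W\subset\cG\subset\cG_O$, so the maps $u\mapsto u_j$ are injective on $\cG$ and have dense range. The space $\cG$ reduces the self-adjoint operator $P$. Let $\Pi$ be the orthogonal projection onto $\ker P$, and suppose that $P_1u_1=f\in C_0^\infty(W)$. The first component of $\Pi\hat f\in\cG$ is zero, so $\Pi\hat f=0$. Hence $Pu'=\hat f$ has a solution $u'\in\cG$. The first components of $\Pi\cG$ fill $\ker P_1$, so we can arrange that $u_1'=u_1$. Then $P_2u_2'=f$ and $u_2'=u_1$ on $O$. This proves $\cD_1\subset\cD_2$, and the other inclusion is symmetric.
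\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_inter}]
If $\cD_1=\cD_2$, define $T$ by $\{(Tu,u)\}=\cG_O=\cE_W$. Its properties follow from Proposition~\ref{p_red} and Lemma~\ref{l_basic}(i). For the converse, apply Lemma~\ref{l_conv} to the graph of $T$.
\end{proof}

\section{Coincidence sets}\label{sec_coin}

Throughout this section $\cD_1=\cD_2$. We write $\cG_O^\infty=\cG_O\cap C^\infty(M)$. This space is dense in $\cG_O$, is invariant under $A$ and $V$, and contains the constant function $\mathbf 1=(1,1)$. Its second components include all eigenfunctions of $A_2$, so they are dense in $C^\infty(M_2)$.

\begin{definition}
The \emph{coincidence set} $\Sigma_O\subset M_1$ is the union of all open sets on which there is a continuous map $\Phi_O$ into $M_2$ such that
\begin{equation}\label{e_coin}
u_1=u_2\circ\Phi_O\qquad\text{for all }u\in\cG_O^\infty.
\end{equation}
The set $\Sigma_W$ and the map $\Phi_W$ are defined in the same way from $\cG_W^\infty$.
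\end{definition}

Clearly $O\subset\Sigma_O$ and $W\subset\Sigma_W$. The functions $u_2$ separate points and provide local coordinates everywhere, so $\Phi_O$ is uniquely defined on $\Sigma_O$ and smooth. Applying \eqref{e_coin} to $Au$ gives $A_1(u_2\circ\Phi_O)=(A_2u_2)\circ\Phi_O$. By density this holds for all $u_2\in C^\infty(M_2)$. Comparing the second order terms, we see that $\Phi_O$ is a local isometry. The same is true of $\Phi_W$.

\subsection{One point of contact is enough}

\begin{lemma}\label{l_touch}
If $\overline{\Sigma_O}\cap\overline{\Sigma_W}\ne\emptyset$, then $\cG_O=\cG_W$.
\end{lemma}

\begin{proof}
Let $p$ lie in both closures, and take $y_i\in\Sigma_O$ tending to $p$. Along a subsequence, $\Phi_O(y_i)\to q$ and $d\Phi_O(y_i)\to R$, where $R:T_pM_1\to T_qM_2$ is a linear isometry. Local isometries commute with exponential maps. Passing to the limit in the derivatives of \eqref{e_coin}, we obtain
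\begin{equation}\label{e_jetO}
u_1(\exp_p\xi)\equiv u_2(\exp_qR\xi),\qquad u\in\cG_O^\infty,
\end{equation}
where $\equiv$ denotes equality of Taylor series at the origin. Likewise there are $q'$ and $R'$ with
\begin{equation}\label{e_jetW}
u_1(\exp_p\eta)\equiv u_2(\exp_{q'}R'\eta),\qquad u\in\cG_W^\infty.
\end{equation}

Let $e_k$ be an orthonormal basis of $\ker(A_1-\lambda)$. Let $(e_k,a_k)\in\cG_O$ and $(e_k,b_k)\in\cG_W$ be the eigenvectors given by Proposition~\ref{p_red}. Since $\cG_O$ and $\cG_W$ annihilate each other, $(a_k,b_l)_{L^2(M_2)}=\delta_{kl}$. The orthogonal projection onto $\ker(A_2-\lambda)$ therefore has the kernel $\sum_ka_k(x)\overline{b_k(y)}$. We apply \eqref{e_jetO} and \eqref{e_jetW}, multiply by $e^{-t\lambda}$ and sum over $\lambda$. For the heat kernels $H_j$ this gives
\begin{equation}\label{e_heat}
H_1(t,\exp_p\xi,\exp_p\eta)\equiv H_2(t,\exp_qR\xi,\exp_{q'}R'\eta),\qquad t>0.
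\end{equation}

At $\xi=\eta=0$ the left side tends to infinity as $t\to0$, which forces $q=q'$. Next we use the standard asymptotic formula
\[
d_xd_yH_j(t,x,y)\big|_{y=x}=(2t)^{-1}(4\pi t)^{-n/2}\bigl(g_j+O(t)\bigr),\qquad t\to0,
\]
see \cite{BBG}. The terms of \eqref{e_heat} that are bilinear in $(\xi,\eta)$ give $g_1(\xi,\eta)=g_2(R\xi,R'\eta)$. Hence $R=R'$.

Now \eqref{e_jetO} and \eqref{e_jetW} show that $a_k-b_k\in\ker(A_2-\lambda)$ vanishes to infinite order at $q$. By strong unique continuation \cite{A}, $a_k=b_k$. Thus $\cG_O$ and $\cG_W$ are spanned by the same eigenvectors.
\end{proof}

\subsection{Propagation along geodesics}

For the rest of the section $V$ is real. Then $\cG_O$ and $\cG_W$ are both invariant under $V$, and the arguments below apply equally with $W$ in place of $O$. The commutator identity $[[A,V],V]=-2|\nabla V|^2$, applied on $\cG_O^\infty$, shows that
\begin{equation}\label{e_grad}
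|\nabla V|^2\,\cG_O\subset\cG_O.
\end{equation}

\begin{lemma}\label{l_geo}
Let $F\in C^\infty(M;\R)$ satisfy $F\cG_O\subset\cG_O$, and let $y\in M_1$. If $\exp_y(t\nabla F_1(y))\in O$ for some $t\in\R$, then $y\in\Sigma_O$.
\end{lemma}

\begin{proof}
Let $\phi_j^t$ be the Hamiltonian flow of $|\xi|^2/2$ on $T^*M_j$. The map
\[
\Psi_j:M_j\to T^*M_j,\qquad\Psi_j(x)=\phi_j^t(x,dF_j(x)),
\]
is an embedding. For $u\in\cG_O^\infty$ and a small parameter $h>0$, put
\[
u^h=e^{-ithA/2}\bigl(e^{iF/h}u\bigr)\in\cG_O.
\]
The semiclassical measure of $e^{iF_j/h}u_j$ is the lift of $|u_j|^2dV_{g_j}$ to the graph of $dF_j$. By Egorov's theorem, it is transported by $\phi_j^t$; see \cite[Sections 5.1 and 15.2]{Z}. That is, for $b\in C_0^\infty(T^*M_j)$,
\[
\lim_{h\to0}\,(\Op_h(b)u_j^h,u_j^h)_{L^2(M_j)}=\int b\,dm_j^u,\qquad m_j^u:=(\Psi_j)_*\bigl(|u_j|^2dV_{g_j}\bigr).
\]
If $b\in C_0^\infty(T^*O)$, we may use the same operator $\Op_h(b)$ on both manifolds, with kernel supported in $O\times O$. Since $u_1^h=u_2^h$ on $O$, we get $m_1^u=m_2^u$ on $T^*O$.

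For $u=\mathbf 1$, the supports of these measures give $\Psi_1(M_1)\cap T^*O=\Psi_2(M_2)\cap T^*O$. Hence $\Phi=\Psi_2^{-1}\circ\Psi_1$ is a continuous map on the open set $\Psi_1^{-1}(T^*O)$, which contains $y$. For general $u$, the measure $m_j^u$ has the continuous density $|u_j|^2\circ\Psi_j^{-1}$ with respect to $m_j^{\mathbf 1}$. Therefore $|u_1|=|u_2\circ\Phi|$ on this open set. Applying this to $u+\zeta\mathbf 1$ for all $\zeta\in\mathbb C$ yields $u_1=u_2\circ\Phi$.
\end{proof}

\begin{lemma}\label{l_point}
If $p$ is an isolated critical point or a strict local extremum of $V_1$, then $p\in\overline{\Sigma_O}$.
\end{lemma}

\begin{proof}
Put $F=(V-V_1(p))^2+|\nabla V|^2$. By \eqref{e_grad}, $F\cG_O\subset\cG_O$. In both cases $F_1$ has a strict local minimum at $p$. Choose $\xi\in T_pM_1$ with $\exp_p\xi\in O$, and a smooth real function $\ell$ with $\nabla\ell(p)=\xi$.

Fix a small closed ball about $p$ on which $p$ is the only minimum point of $F_1$. For $\varepsilon>0$, let $y_\varepsilon$ minimize $F_1-\varepsilon\ell$ on this ball. Then $y_\varepsilon\to p$ as $\varepsilon\to0$. For small $\varepsilon$ the point $y_\varepsilon$ is thus interior, and $\nabla F_1(y_\varepsilon)=\varepsilon\nabla\ell(y_\varepsilon)$. Consequently
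\[
\exp_{y_\varepsilon}\bigl(\varepsilon^{-1}\nabla F_1(y_\varepsilon)\bigr)\longrightarrow\exp_p\xi\in O.
\]
By Lemma~\ref{l_geo}, $y_\varepsilon\in\Sigma_O$ for small $\varepsilon$.
\end{proof}

\subsection{Propagation along level curves}

\begin{lemma}\label{l_curve}
Let $n=2$, let $c$ be a regular value of both $V_1$ and $V_2$, and let $C$ be a connected component of $V_1^{-1}(c)$. Then $C\subset\Sigma_O$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the level set.}
The set $K=V^{-1}(c)\subset M$ is a finite union of circles. Let $\sigma$ denote arclength on $K$, and put $r=V-c$. For a small interval $I=(-\varepsilon,\varepsilon)$, the flow of $\nabla V/|\nabla V|^2$ identifies the collar $\{r\in I\}$ with $I\times K$. In these coordinates
\[
g=N^2dr^2+J^2d\sigma^2,\qquad N=|\nabla V|^{-1},\qquad J|_{r=0}=1.
\]
We identify $L^2$ of the collar with $L^2(I\times K,dr\,d\sigma)$ by $u\mapsto(NJ)^{1/2}u$. Then
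\[
A=-\p_rN^{-2}\p_r+L_r,\qquad L_r=-\p_\sigma J^{-2}\p_\sigma+q(r,\sigma),
\]
where $q$ is a real function given by a universal expression in $N$, $J$ and their derivatives.

Let $Q$ be the orthogonal projection onto $\cG_O$. It commutes with the self-adjoint operators $A$, $V$ and $|\nabla V|^2$. In particular it preserves $C^\infty(M)$, and hence also $C_0^\infty(I\times K)$. On the latter space it commutes with smooth functions of $r$, with $N$, and with $[A,r]=-2N^{-1}\p_rN^{-1}$. So it commutes with $\p_r$.

Let $Y\in C^\infty(K)$ and $\chi,\tilde\chi\in C_0^\infty(I)$, where $\tilde\chi=1$ on an open interval containing the support of $\chi$. Then $Q(\chi Y)=\chi Q(\tilde\chi Y)$, and $\p_rQ(\tilde\chi Y)=Q(\tilde\chi'Y)$ vanishes on that interval. It follows that $Q(\chi Y)=\chi\,Q_0Y$, with $Q_0Y\in C^\infty(K)$ independent of $\chi$. Thus $Q=1\otimes Q_0$ on the collar, where $Q_0$ is an orthogonal projection in $L^2(K)$. It commutes on $C^\infty(K)$ with $N(r,\cdot)$ and $L_r$ for each $r\in I$. Let $\cG_0$ be its range. By Lemma~\ref{l_basic}(i) and the identity $\cG_O=\cE_W$, the $j$th components of $\cG_0$ are dense in $L^2(K\cap M_j)$.

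\emph{Step 2: coincidence on an arc.}
A shortest geodesic from a point of $O\setminus C$ to $C$ arrives at some $y\in C$ parallel to $\nabla V_1$. Lemma~\ref{l_geo} with $F=V$ gives $y\in\Sigma_O$. Taking $u=V\mathbf 1$ in \eqref{e_coin}, we find $V_1=V_2\circ\Phi_O$. Let $C'$ be the component of $K\cap M_2$ through $\Phi_O(y)$. With suitable origins and orientations for $\sigma$ on $C$ and $C'$, the local isometry $\Phi_O$ is the identity near $(r,\sigma)=(0,0)$. Hence
\begin{equation}\label{e_arc}
Y_1|_C=Y_2|_{C'}\quad\text{near }\sigma=0,\qquad\text{for all smooth }Y\in\cG_0.
\end{equation}

\emph{Step 3: coincidence on the whole circle.}
Write $L_{r,1}$ and $L_{r,2}$ for $L_r$ on $C$ and $C'$, so that $L_{0,j}=-\p_\sigma^2+q_j(0,\cdot)$. The space $\cG_0$ is spanned by eigenvectors $Y$ of $L_0$. By the density noted above, every eigenfunction of $L_{0,1}$ occurs as some $Y_1|_C$, and every eigenfunction of $L_{0,2}$ as some $Y_2|_{C'}$. By \eqref{e_arc} and uniqueness for ordinary differential equations, the rule
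\[
S:\ Y_2|_{C'}\longmapsto Y_1|_C
\]
is a well-defined bijection between eigenspaces with the same eigenvalue. So the two operators are isospectral, and the two circles have the same length by Weyl's law. We identify the circles by means of $\sigma$.

For a large eigenvalue $\lambda$, the functions $Y_1$ and $Y_2$ have the same Cauchy data at $\sigma=0$. Variation of constants gives, with the same $a$ and $b$ for both $j$,
\[
Y_j(\sigma)=a\cos\sqrt\lambda\sigma+b\sin\sqrt\lambda\sigma+O\bigl(\lambda^{-1/2}(|a|+|b|)\bigr),
\]
uniformly over one period. Hence $\|Y_1-Y_2\|_{L^2(C)}=O(\lambda^{-1/2})\|Y_2\|_{L^2(C)}$. The eigenvalues grow quadratically, so $S-1$ extends to a Hilbert--Schmidt operator on $L^2(C)$. By continuity, $Y_1|_C=S(Y_2|_{C'})$ for all $Y\in\cG_0$. The identity
\[
L_{0,1}(S-1)=(S-1)L_{0,2}+(q_2-q_1)(0,\cdot)
\]
shows that $S-1$ is compact on $H^2(C)$ as well.

Since $Q_0$ commutes with $L_r$ and $N(r,\cdot)$, we have
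\[
L_{r,1}S=SL_{r,2},\qquad N_1(r,\cdot)S=SN_2(r,\cdot),\qquad r\in I,
\]
first on the span of the eigenfunctions and then on $H^2(C)$. So $L_{r,1}-L_{r,2}:H^2(C)\to L^2(C)$ is compact, and so is multiplication by $(N_1-N_2)(r,\cdot)$ on $L^2(C)$. This is possible only if $J_1=J_2$ and $N_1=N_2$ on $I\times C$. Then $q_1=q_2$, and \eqref{e_arc} gives $S=1$.

Finally, if $u\in\cG_O^\infty$, then $((NJ)^{1/2}u)(r,\cdot)\in\cG_0$ for each $r\in I$. Therefore $u_1=u_2$ on $I\times C$, and this set lies in $\Sigma_O$.
\end{proof}

\section{Proof of Theorem~\ref{t_main}}\label{sec_proof}

We first check that $\overline{\Sigma_O}\cap\overline{\Sigma_W}\ne\emptyset$. In case (a) this follows from $O\subset\Sigma_O$ and $W\subset\Sigma_W$. In case (b) it follows from Lemma~\ref{l_point}, applied to $O$ and to $W$. In case (c), Sard's theorem provides a value of $V_1$ which is regular for both potentials, and we apply Lemma~\ref{l_curve} to $O$ and to $W$.

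By Lemma~\ref{l_touch} and Proposition~\ref{p_red}, we now have $\cE_W=\cG_O=\cG_W$. For a small ball $\mathbb B\subset W$ this gives
\[
\cE_{\mathbb B}\subset\cE_W=\cG_W\subset\cG_{\mathbb B}.
\]
So the heat kernels agree on $\mathbb B\times\mathbb B$, and Theorem~\ref{t_BC} yields an isometry $\Phi:M_1\to M_2$. The space $\cG_O=\cG_W$ is a closed subspace of the graph \eqref{e_graph}, and its second components are dense. It is therefore the whole graph. In particular $u\circ\Phi=u$ on $W\cup O$ for every $u\in L^2(M_2)$, so $\Phi$ is the identity on $W\cup O$. Finally, $(V_1,V_2)=V\mathbf 1\in\cG_O$, which says that $V_1=V_2\circ\Phi$. \qed

\section{Proof of Theorem~\ref{t_ext}}\label{sec_ext}

Let $u^f=(u_1^f,u_2^f)$ be the pair of solutions with exterior value $f\in C_0^\infty(W)$. Both components equal $f$ on $O$, and $\Lambda_1f=\Lambda_2f$. Hence $u^f\in\cG_O$ by Proposition~\ref{p_comp}.

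Given $v_j\in L^2(M_j)$, let $w_j\in\widetilde H^\alpha(\Omega_j)$ solve the adjoint problem
\[
\mathfrak a_j(\varphi,w_j)=(\varphi,v_j)_{L^2(M_j)},\qquad\varphi\in\widetilde H^\alpha(\Omega_j).
\]
Take $\varphi=u_j^f-f$. Since $\mathfrak a_j(u_j^f,w_j)=0$ and $V_jf=0$, we obtain
\begin{equation}\label{e_green}
(u_j^f,v_j)_{L^2(M_j)}=(f,v_j)_{L^2(M_j)}-(A_j^\alpha f,w_j)_{L^2(M_j)}.
\end{equation}

Choose $v=(A+z)^{-1}\hat h\in\cE_O$, with $h\in C_0^\infty(O)$ and $z>0$. Then $\langle u^f,v\rangle=0$ for all $f$, and \eqref{e_green} gives
\[
A_1^\alpha w_1-A_2^\alpha w_2=v_1-v_2\qquad\text{on }W.
\]
The right side is annihilated by $-\Delta+z$, and $w_1=w_2=0$ on $W$. By Proposition~\ref{p_comp}, $v_1=v_2$ on $W$. As $h$ and $z$ are arbitrary, $\cE_O\subset\cG_W$.

Let $\mathbb B\subset O$ be a small ball. Lemma~\ref{l_basic}(ii) gives $\cG_W=\cG_U=\cG_O=\cG_{\mathbb B}$, so $\cE_{\mathbb B}\subset\cG_{\mathbb B}$. By Theorem~\ref{t_BC} and \eqref{e_graph}, $\cG_U$ is the graph of an isometry $\Phi$, which is therefore the identity on $U$. We identify the manifolds by $\Phi$. Then $u_1^f=u_2^f$ for all $f$.

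The restrictions $u_j^f|_{\Omega_j}$ are dense in $L^2(\Omega_j)$. Indeed, if $v_j\in L^2(\Omega_j)$ is orthogonal to all of them, then \eqref{e_green} gives $w_j=A_j^\alpha w_j=0$ on $W$. So $w_j=0$ by Corollary~\ref{c_ucp}, and $v_j=0$. On the other hand, $u_1^f-f=u_2^f-f$ vanishes almost everywhere outside $\Omega_1\cap\Omega_2$. Hence $\Omega_1$ and $\Omega_2$ differ by a null set. Subtracting the two equations on $\Omega_1\cap\Omega_2$ gives $(V_1-V_2)u_1^f=0$ there for all $f$. By density, $V_1=V_2$ almost everywhere. \qed

\appendix

\section{Obstruction to uniqueness for disjoint data}\label{app}

\begin{proof}[Proof of Theorem~\ref{t_counter}]
Use polar coordinates $(r,\omega)\in[0,\pi]\times\mathbb S^{m-1}$ on $\mathbb S^m$. Choose a smooth function $\psi>0$ on $(0,\pi)$ which equals $\sin r$ outside $(\pi/3,2\pi/3)$ and is not symmetric about $\pi/2$. Put
\[
\gamma_1=dr^2+\psi(r)^2d\omega^2,\qquad\gamma_2=dr^2+\psi(\pi-r)^2d\omega^2,\qquad g_j=\gamma_j+g_Z,
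\]
and let $O=\{r<\pi/4\}\times Z$ and $W=\{r>5\pi/6\}\times Z$. Then (S) holds.

Let $e_k=R_k(r)Y_k(\omega)$ be a real orthonormal basis of eigenfunctions of $\gamma_1$, where the $Y_k$ are spherical harmonics. The functions $e_k'=R_k(\pi-r)Y_k(\omega)$ form such a basis for $\gamma_2$, with the same eigenvalues. On $(0,\pi/3)$, both $R_k(r)$ and $R_k(\pi-r)$ are nonzero bounded solutions of one radial equation, whose bounded solutions form a one-dimensional space. So $R_k(\pi-r)=c_kR_k(r)$ there, for some real $c_k\ne0$. This single identity says two things:
\begin{equation}\label{e_ck}
e_k'=c_ke_k\quad\text{for }r<\pi/3,\qquad e_k=c_ke_k'\quad\text{for }r>2\pi/3.
\end{equation}

Let $\cG$ be the closed span of the pairs $(c_ke_k\otimes a,\ e_k'\otimes a)$ with $a\in L^2(Z)$. It is spanned by eigenvectors of $A$, and it is invariant under $V$. By the first relation in \eqref{e_ck}, the components of each of its elements agree on $O$. If $f\in C_0^\infty(W)$ has the expansion $\sum e_k'\otimes a_k$ on $M_2$, then by the second relation it has the expansion $\sum c_ke_k\otimes a_k$ on $M_1$. Thus $\hat f\in\cG$, and Lemma~\ref{l_conv} gives $\cD_1=\cD_2$.

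The complement of $W\cup O$ has two boundary components, whose volumes are different and do not depend on $j$. An isometry between the two metrics on this complement would therefore preserve the component $\{r=\pi/4\}$. It would then preserve the distance $r-\pi/4$ to that component, and the volumes of the level sets of this distance. This would give $\psi(r)=\psi(\pi-r)$, contrary to the choice of $\psi$.
\end{proof}

\end{document}
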